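# The Fold and the Stability Boundary of Self-Replicating Mesa Patterns in the Brusselator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mesa patterns of the one-dimensional Brusselator split when the domain becomes too long. Kolokolnikov, Ward and Wei located this threshold to leading order by matched asymptotics, and argued that the patterns are stable above it. We determine the steady-state branch and its unstable spectrum rigorously for small positive $\varepsilon$, uniformly through the threshold and uniformly in the number $K$ of mesas. The branch has exactly one fold, which is nondegenerate, and we compute its corrections of orders $\varepsilon$ and $\varepsilon^{4/3}\log(1/\varepsilon)$. One mesa is stable exactly up to the fold. For every $K\ge2$, however, stability is lost before the fold, in $K-1$ symmetry-breaking bifurcations that are exponentially close to one another. The resulting unstable window has width of order $\varepsilon^{4/3}/\log(1/\varepsilon)$, with an explicit constant. Thus the Nishiura–Ueyama condition of stability up to the saddle-node holds for one mesa and fails for two or more.

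## 1 Introduction

Localized reaction-diffusion patterns can reproduce by splitting, as Pearson [16] observed in the Gray–Scott model. Nishiura and Ueyama [15] related this behavior to four properties of the steady states:

1. The branch of patterns turns back at a saddle-node.
2. The null eigenfunction at that point has a dimple.
3. The pattern is stable up to the saddle-node.
4. The saddle-nodes for different numbers of pulses are aligned.

Kolokolnikov, Ward and Wei [12] examined these conditions for mesas in the Brusselator
$$u_t=\varepsilon^2u_{xx}-u+\alpha+u^2v,\qquad \tau v_t=\varepsilon^2v_{xx}+(1-\beta)u-u^2v,\tag{1.1}$$
with no-flux boundary conditions and $K$ mesas on an interval of length $2KL$. We keep their assumptions: $\varepsilon\ll1$, $\tau=0$, $D=\varepsilon^2/\alpha=O(1)$, and fixed $b=\beta/\alpha>1$. They found a limiting threshold $D_c$ and derived a core problem for the center of a mesa near it. For fixed $D>D_c$ they reduced the $O(\varepsilon^2)$ eigenvalues formally to a limit problem, and proved that this problem is stable. The reduction does not cover a neighborhood of the fold, nor larger eigenvalues.

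Mesa splitting has also been studied asymptotically for piecewise linear kinetics [3] and for nearly mass-conserving systems [1, 19]. Splitting on growing domains is treated in [6, 17], and a weakened form of the conditions above is proved for a scalar model in [2]. Periodic steady states passing near a fold of the slow manifold are constructed in [9, 18]. To our knowledge, no earlier work proves that the mesa branch of (1.1) has a fold, or finds its spectrum there.

We rescale $x$ by $\sqrt D$, so that the parameters become $b$ and
$$\eta=\varepsilon/\sqrt D,\qquad T=L/\sqrt D .$$
We fix $\eta$ and use the half-length $T$ as the bifurcation parameter. Our main result, Theorem 3, shows that the branch folds at
$$T_f=T_c+\frac{3b}{\sqrt2}\,\eta-\frac{bA_c}{6k^{5/6}}\,\eta^{4/3}\log\frac1\eta+O(\eta^{4/3}),\qquad k=\frac{b-1}2 .\tag{1.2}$$
Here $T_c=L/\sqrt{D_c}$, and $A_c<0$ is the fold value of the core problem. One mesa is stable up to $T_f$. Two or more mesas lose stability exponentially close to a value $T_*$ that does not depend on $K$, where
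$$T_f-T_*\sim\frac{3b\,I_1^3}{8k^{5/6}I_3}\,\frac{\eta^{4/3}}{\log(1/\eta)} .\tag{1.3}$$
The positive constants $I_1$ and $I_3$ are defined in Theorem 1.

In §2 we solve the core problem and describe the branch. In §3 we count the unstable eigenvalues, and in §4 we discuss the result. The estimates are proved in three appendices. We join two boundary value problems at the interface, as Fife [5] did, and we use the SLEP idea of Nishiura and Fujii [14] and a periodic Evans function as in Gardner [7]. The additional work is to make these methods uniform where the plateau loses normal hyperbolicity.

## 2 The Steady State Mesa and the Core Problem

With $w=u+v$, half of a symmetric mesa solves
$$\eta^2u''=f(u,w)-\eta^2,\qquad w''=bu-1,\qquad u'=w'=0\ \text{ at }x=0,T,\tag{2.1}$$
where $f=u^2(h(u)-w)$ and $h(u)=u+1/u$. Reflection gives the $K$-mesa state on $[-T,(2K-1)T]$. We write
$$\delta=(k\eta^2)^{1/3},\qquad \ell=\log(1/\delta),\qquad y=\sqrt k\,x/\delta .$$
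The letters $c$ and $C$ denote positive constants independent of $\eta$ and $K$.

We recall the outer solution of [12]. Fix $\sigma_0\in(0,\sqrt2-1)$. For $0\le\sigma\le\sigma_0$, let
$$\bar w''=b\bar u-1,\qquad \bar w=h(\bar u),\qquad \bar u(0)=1+\sigma,\qquad \bar w'(0)=0,$$
with $\bar u$ increasing. Define $\bar l$ by $\bar u(\bar l)=\sqrt2$, and put $\bar d=\bar w'(\bar l)$ and $\bar T=\bar l+\bar d$. The value of $\bar T$ at $\sigma=0$ is $T_c$. Since $\bar u$ is a smooth function of $\sqrt{\bar w-2}$,
$$\bar u-1\asymp\sigma+x,\qquad |\bar u'|\le C,\qquad |\bar u''|\le C/(\sigma+x).$$
For $\sigma=0$, the first integral of the equation shows that $\bar u=1+\sqrt k\,x+O(x^2)$ is smooth. We set $\bar m=\bar u^2/(\bar u^2-1)=\bar u'/\bar w'$.

An interface at $x=l$ has $w\approx W_0=3/\sqrt2$ and $u\approx\sqrt2\,z(t)$, where from now on
$$t=(l-x)/\eta,\qquad z(t)=1/(1+e^{-t}).$$
The linearization about it is $\mathcal L_0=-\partial_t^2+1-6z(1-z)$. Since $\mathcal L_0z'=0$ and $z'>0$, we have $\mathcal L_0\ge0$.

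### 2.1 Core problem

The substitution $u=1+\delta U$, $w=2+\delta^2(A+y^2)$ leads to the core problem of [12],
$$U''=U^2-A-y^2,\qquad U(0)=s,\qquad U'(0)=0 .\tag{2.2}$$
A corner layer of this type with $A=0$ occurs in [10]. The fold of (2.2), and the formula for $A''$ below, were found in [12] by a partly formal argument. We need a complete statement.

**Theorem 1.** *For each real $s$ there is exactly one $A=A(s)$ for which (2.2) has a solution $U_s$ on $[0,\infty)$ with $U_s'>0$ for $y>0$. This solution is analytic in $s$, and*
$$U_s=y+A(s)/(2y)+O(y^{-3}),\tag{2.3}$$
*locally uniformly for complex $s$ near the real axis. The function $A$ tends to $\infty$ as $|s|\to\infty$ and has a single critical point $s_c$. There $A_c=A(s_c)<0$, the function $\Phi=\partial_sU_s$ is positive, and*
$$A''(s_c)=2I_3/I_1>0,\qquad I_j=\int_0^\infty\Phi^j\,dy .$$
*Hence there are exactly two increasing solutions for every $A>A_c$, and none for $A<A_c$. For $s>0$,*
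$$|A(s)-s^2|\le1/s,\qquad \big|U_s-\sqrt{s^2+y^2}\big|\le1/(2s^2).\tag{2.4}$$

**Proof. Step 1: existence.** The region $\mathcal B=\{U>y+\sqrt{|A|},\ U'>1\}$ is forward invariant, and solutions that enter it blow up. Fix $s$. Let $\mathcal A_-$ be the set of $A$ for which $U'$ becomes negative. Let $\mathcal A_+$ be the set of $A<s^2$ for which $U'>0$ until the solution enters $\mathcal B$.

These sets are open and disjoint. The first contains $[s^2,\infty)$; for $A=s^2$, note that $U''''(0)=-2$. The second contains all large negative $A$, since then $U''\ge|A|-1$ on $[0,1]$. So some $A$ lies in neither set. For this value $U'\ge0$, and the identity $U'''=2UU'-2y$ excludes a positive zero of $U'$. The solution avoids $\mathcal B$, so it is global.

Any global increasing solution avoids $\mathcal B$, and so $U\le y+C$. It is unbounded, since otherwise $U''\to-\infty$. For large $y$ put $Q=\sqrt{A+y^2}$. Then
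$$-(U-Q)''+(U+Q)(U-Q)=Q''=O(y^{-3}),$$
and the maximum principle gives (2.3).

**Step 2: uniqueness and analyticity.** Let $\mathcal M=-\partial_y^2+2U$. Since $\mathcal MU'=2y>0$ and $U'>0$, the Dirichlet ground state of $\mathcal M$ has a positive eigenvalue. Therefore $\mathcal M\Phi_s=0$ has a positive decaying solution with $\Phi_s(0)=1$. A bounded solution of $\mathcal M\phi=H$ with $\phi(0)=0$ satisfies
$$\phi'(0)=\int_0^\infty H\Phi_s\,dy .\tag{2.5}$$
The difference of two increasing solutions with the same $s$ satisfies $\frac12(\mathcal M_1+\mathcal M_2)\phi=A_1-A_2$. The averaged operator is also Dirichlet positive, so the analogue of (2.5) gives $A_1=A_2$.

Formula (2.5) also shows that $(\phi,a)\mapsto\mathcal M\phi-a$ is an isomorphism onto $L^\infty$, when $\phi(0)=\phi'(0)=0$ and $(1+y)\phi,\phi''\in L^\infty$. The implicit function theorem continues $(U_s,A)$ analytically in $s$, and the proof of (2.3) still applies. For real $s$ the continuation is increasing, because Dirichlet positivity persists and $\mathcal MU'=2y$.

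**Step 3: the fold.** Suppose that $A\le A_0$ and $|s|$ is large. Multiplying (2.2) by $U'$ gives $U'^2\ge(U^3-s^3)/3$ on $[0,1]$. This forces blow-up within a distance $C|s|^{-1/2}$, which is impossible. Hence $A\to\infty$.

Next, $\mathcal M\,\partial_sU=A'$. At a critical point this gives $\partial_sU=\Phi_s$. A second differentiation, tested against $\Phi_s$, gives $A''I_1=2I_3$. So every critical point is a strict minimum, and there is only one. Also $A_c\le A(0)<0$.

**Step 4: positive $s$.** Take now $Q=\sqrt{s^2+y^2}$. Then $(-\partial_y^2+U+Q)(U-Q)=A-s^2+Q''$, with $0<Q''\le1/s$. By the analogue of (2.5), the right side changes sign. This bounds $A-s^2$, and the maximum principle bounds $U-Q$. ∎

We shall use the analytic function
$$B(s)=\lim_{Y\to\infty}\Big[\int_0^Y(U_s-y)\,dy-\tfrac12A(s)\log Y\Big],\qquad\text{for which } B'(s_c)=I_1 .$$

### 2.2 The branch of mesas

We parametrize the branch by $u(0)=1+\delta s$ and use two overlapping ranges.

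- In the *near range* $|s|\le M$, bars refer to $\sigma=0$, and $\rho=\delta$.
- In the *far range* $M_0\le s\le\sigma_0/\delta$, bars refer to $\sigma=\delta s$, and $\rho=\sigma$.

Define
$$u_a=\bar u+\delta(U_s(y)-y)+\sqrt2\,(z(t)-1)\ \text{ on }[0,l],\qquad u_a=\sqrt2\,z(t)\ \text{ on }[l,T].\tag{2.6}$$
The middle term is omitted in the far range. The exponential tails are cut off at a fixed distance from $l$.

**Proposition 2 (The steady state).** *There is $M_0$ such that, for each $M\ge M_0+1$ and all small $\eta$, problem (2.1) has a smooth curve of solutions $(u,w,T)(s)$ for $-M\le s\le\sigma_0/\delta$, with $u(l)=1/\sqrt2$. In the far range,*
$$|u-u_a|+|l-\bar l|+|T-\bar T|\le C\delta .$$
*In the near range,*
$$|u-u_a|\le C\delta\ell\,(\delta+e^{-|t|/2}),\qquad |l-\bar l|+|T-\bar T|\le C\eta\ell ,$$
*and the curve extends analytically, with these bounds, to a fixed complex neighborhood of $[-M,M]$. For real $|s|\le M$,*
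$$T(s)=T_c+\frac{3b}{\sqrt2}\,\eta-\frac{b}{4k^{3/2}}A(s)\,\delta^2\ell+O(\delta^2).\tag{2.7}$$

The proof is in Appendix A.

## 3 The Stability of the Mesa Pattern

Linearizing (1.1) with $\tau=0$ gives, for perturbations $(\phi,\psi)e^{\lambda\cdot\text{time}}$ of $(u,w)$,
$$(\mathcal L+\lambda)\phi=u^2\psi,\qquad \psi''=\mu\phi,\qquad \mathcal L=-\eta^2\partial_x^2+f_u(u,w),\qquad \lambda=\eta^2(\mu-b).\tag{3.1}$$

**Theorem 3 (Nishiura–Ueyama's Conditions 1 and 3).** *Fix $b$, $\sigma_0$ and a large $M$. There is $\eta_0>0$, independent of $K$, such that the following holds on the branch of Proposition 2 for $\eta<\eta_0$.*

*(i) $T'(s)$ vanishes at exactly one point $s_f$, and $T''(s_f)<0$. Moreover $s_c-s_f\sim I_1^2/(I_3\ell)$, and $T_f=T(s_f)$ satisfies (1.2).*

*(ii) There are distinct numbers $s_\theta=s_c+O(\eta^{1/4})$, $0\le\theta\le\pi$, with $|s_\theta-s_\pi|\le e^{-c/\eta}$. The value $T_*=T(s_\pi)$ satisfies (1.3).*

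*(iii) For every $K\ge1$, all eigenvalues of the $K$-mesa state with $\operatorname{Re}\lambda\ge0$ are real. The number of positive ones, with multiplicity, is*
$$\#\{j:\ 1\le j\le K-1,\ s<s_{\pi j/K}\}+\mathbf 1_{\{s<s_f\}} .$$
*Zero is an eigenvalue only at $s_f$ and at these $K-1$ values $s_{\pi j/K}$. At each of them it is simple and crosses with nonzero speed.*

We first set up an exact Floquet formula. Call a solution of (3.1) *even* (e) at a point if $\phi'=\psi'=0$ there, and *odd* (o) if $\phi=\psi=0$ there. Let $\mathsf C$ and $\mathsf S$ be the $2\times2$ matrix solutions with $\mathsf C=\mathsf S'=I$ and $\mathsf C'=\mathsf S=0$ at $x=0$. Evaluating at $x=T$, put
$$E_{ee}=\det\mathsf C',\qquad E_{eo}=\det\mathsf C,\qquad E_{oe}=\det\mathsf S',\qquad E_{oo}=\det\mathsf S .$$
Thus $E_{XY}=0$ when some nonzero solution has parity $X$ at $0$ and parity $Y$ at $T$.

The coefficients of (3.1) are even and $2T$-periodic. Hence $e^{i\theta}$ is a Floquet multiplier exactly when
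$$\Delta(\mu,\theta)=\det\begin{pmatrix}-i\sin\frac\theta2\,\mathsf C&\cos\frac\theta2\,\mathsf S\\ \cos\frac\theta2\,\mathsf C'&-i\sin\frac\theta2\,\mathsf S'\end{pmatrix}$$
vanishes. This determinant is a homogeneous quadratic in $\sin^2\frac\theta2$ and $\cos^2\frac\theta2$. The Wronskian identity $\det\left(\begin{smallmatrix}\mathsf C&\mathsf S\\ \mathsf C'&\mathsf S'\end{smallmatrix}\right)=1$ determines its middle coefficient, and gives
$$\Delta=\cos^2\tfrac\theta2\,E_{ee}E_{oo}+\sin^2\tfrac\theta2\,\big(E_{eo}E_{oe}-\cos^2\tfrac\theta2\big).\tag{3.2}$$

Reflect the $K$-mesa problem to period $4KT$. The reflection exchanges the Floquet classes $\pm\theta$. So the eigenvalues, with multiplicity, are the zeros of
$$E_{ee}\,E_{oe}\prod_{j=1}^{K-1}\Delta(\,\cdot\,,\pi j/K).\tag{3.3}$$
Finally, $(u',w')$ solves (3.1) with $\lambda=0$, so $E_{oo}=0$ at $\mu=b$.

The limit problem on $(0,\bar T)$ is that of [12]:
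$$\psi''=\mu\,\mathfrak m\,\psi,\qquad \mathfrak m=\bar m\,\mathbf 1_{(0,\bar l)}-\gamma\,\delta_{\bar l},\qquad \gamma=\sqrt2/\bar d ,\tag{3.4}$$
where $\delta_{\bar l}$ is a Dirac mass. For $\sigma=0$ the weight $\bar m$ is not integrable at the origin. We therefore use the basis defined by
$$\psi_o(0)=0,\quad\psi_o'(0)=1;\qquad \psi_1(0)=1,\quad \lim_{x\to0}\Big(\psi_1'(x)+\mu\int_x^{\bar l}\bar m\Big)=0 .$$
Since $x\bar m$ is bounded, $\psi_o$ and $\psi_1-1$ solve regular Volterra equations. They are entire in $\mu$, continuous in $\sigma\in[0,\sigma_0]$, and $\psi_1\psi_o'-\psi_1'\psi_o=1$. For $X\in\{o,1\}$ put $\hat F_{Xe}=\psi_X'(\bar T)$ and $\hat F_{Xo}=\psi_X(\bar T)$.

**Lemma 4 (Uniform SLEP reduction).** *Fix $R>b$. For $|\mu|\le R$ and small $\eta$, we have $E_{XY}=n_Xm_YF_{XY}$. The factors are analytic in $\mu$ and real for real arguments, $n_X$ and $m_Y$ do not vanish, and $\Gamma=(n_en_om_em_o)^{-1}=O(e^{-c/\eta})$. Moreover,*
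$$F_{oY}=\hat F_{oY}+O(\eta^{1/4}),\qquad F_{eY}=a\hat F_{1Y}+\mu\kappa\hat F_{oY}+O(\eta^{1/4}),\tag{3.5}$$
$$T'(s)=\delta\rho\,F_{ee}(b)\,\big(1+O(\eta^{1/4})\big).\tag{3.6}$$
*The numbers $a=O(1)$ and $\kappa=O(\ell)$ are independent of $\mu$, and real for real $s$. In the near range all of this holds analytically in $s$ on a fixed complex neighborhood, with*
$$a=A'(s),\qquad \kappa=k^{-1/2}\big[\tfrac12A'(s)\ell+B'(s)+C_1A'(s)\big],\tag{3.7}$$
*where $C_1$ depends only on $b$. In the far range $a\ge c$ and $\kappa\ge a\int_{\sqrt\delta}^{\bar l}\bar m-o(1)$. If $\sigma$ is bounded away from zero, then $\kappa=a\int_0^{\bar l}\bar m+o(1)$.*

**Lemma 5 (Large eigenvalues).** *There is $R$ such that, for small $\eta$ and all real $\theta$, the zeros of $\Delta$ on the branch satisfy the following.*

- *If $\operatorname{Re}\lambda\ge0$, then $|\lambda|\le C$.*
- *If $\operatorname{Re}\lambda=0$, then $|\mu|<R$.*
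- *If $s=\sigma_0/\delta$ and $\operatorname{Re}\lambda\ge0$, then $|\mu|<R$.*

These lemmas are proved in Appendices B and C.

**Proof of Theorem 3.** Take $R$ from Lemma 5. By (3.2), $\mathcal F=\Gamma\Delta$ is given by
$$\mathcal F=\cos^2\tfrac\theta2\,F_{ee}F_{oo}+\sin^2\tfrac\theta2\,\big(F_{eo}F_{oe}-\Gamma\cos^2\tfrac\theta2\big).$$

**Step 1: the limit problem.** A solution $\chi$ of (3.4) that is even or odd at $\bar T$ satisfies
$$\int_x^{\bar T}|\chi'|^2+\mu\int_x^{\bar T}|\chi|^2\,\mathfrak m=-\chi'(x)\overline{\chi(x)} .\tag{3.8}$$
Taking $\chi=\psi_o$ shows that the zeros of $\hat F_{oY}$ are real. For $\mu>0$ we have $\psi_o(\bar l)>0$, and
$$G(\mu)=\frac{\psi_o'(\bar l^-)}{\mu\psi_o(\bar l)}=\min\Big\{\int_0^{\bar l}\big(\mu^{-1}\chi'^2+\bar m\chi^2\big):\ \chi(0)=0,\ \chi(\bar l)=1\Big\}$$
is decreasing. Solving across the interface gives
$$\hat F_{oe}=\mu\psi_o(\bar l)\,(G-\gamma),\qquad \hat F_{oo}=\bar d\mu\psi_o(\bar l)\,\big(G+(\mu\bar d)^{-1}-\gamma\big).$$
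At $\mu=b$ we have $\psi_o=\bar w'/\bar w''(0)$, where $\bar w'$ is continued as $\bar T-x$ beyond $\bar l$. Hence
$$\hat F_{oo}(b)=0,\qquad \hat F_{oe}(b)=-1/\bar w''(0),\qquad \hat F_{1o}(b)\hat F_{oe}(b)=1 .\tag{3.9}$$
It follows that $\hat F_{oe}<0$ on $[b,\infty)$, that $\hat F_{oo}<0$ on $(b,\infty)$, and that $\hat F_{oo}'(b)<0$.

Let $P_Y=\hat F_{1Y}/(\mu\hat F_{oY})$. By (3.9), $P_o$ has a simple pole at $b$. Apply (3.8) to $\chi=\psi_1-\mu P_Y\psi_o$, divide by $\mu$, and let $x\to0$ in the imaginary part. This gives
$$\operatorname{Im}P_Y=-\frac{\operatorname{Im}\mu}{|\mu|^2}\int_0^{\bar T}|\chi'|^2,\qquad\text{and so}\quad P_e'(b)<0 .\tag{3.10}$$

For $\sigma>0$, the solution $\psi_1+\mu(\int_0^{\bar l}\bar m)\psi_o$ is even at $0$. Its analogue of $G$ is the same minimum without the constraint at $0$, so it is smaller than $G$. Therefore
$$\hat F_{1Y}+\mu\hat F_{oY}\int_0^{\bar l}\bar m<0\qquad\text{for }\mu\ge b,\ Y=e,o .\tag{3.11}$$

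**Step 2: zero eigenvalues.** By (3.5) and (3.9),
$$F_{ee}(b)=-\frac{b}{\bar w''(0)}\big(\kappa+aP_e(b)\big)+O(\eta^{1/4}),\qquad \mathcal F(b,\theta)=\sin^2\tfrac\theta2\,\big(a+O(\eta^{1/4})\big).\tag{3.12}$$
In the far range, both $a$ and $\kappa+aP_e(b)$ are bounded below by positive constants. For the latter, use (3.11) when $\sigma$ stays away from zero, and $\kappa\to\infty$ when $\sigma\to0$. So for $0<\theta\le\pi$ neither expression in (3.12) vanishes there.

In the near range, (3.6) and (3.7) give
$$T'(s)=-\frac{b\,\delta^2}{2k^{3/2}}\Big[\tfrac12A'(s)\ell+B'(s)+C_2A'(s)+o(1)\Big]\tag{3.13}$$
on a complex neighborhood of $[-M,M]$, with a constant $C_2$. By Rouché's theorem and Theorem 1, $T'$ has exactly one zero $s_f$, which is simple and real. Since $B'(s_c)=I_1$,
$$s_c-s_f\sim\frac{2I_1}{A''(s_c)\,\ell}=\frac{I_1^2}{I_3\,\ell}.$$
Substituting in (2.7) proves (i).

In the same way, $F_{eo}F_{oe}-\Gamma\cos^2\frac\theta2$ at $\mu=b$ equals $A'(s)+O(\eta^{1/4})$. It has one zero $s_\theta=s_c+O(\eta^{1/4})$, which is simple and real. These zeros are distinct because $\Gamma\ne0$, and exponentially close because $\Gamma$ is exponentially small. Integrating (3.13) from $s_\pi$ to $s_f$ gives
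$$T_f-T_*\sim\frac{b\,\delta^2I_1^2}{2k^{3/2}A''(s_c)\,\ell},$$
which is (1.3). This proves (ii).

**Step 3: there is no eigenvalue $\lambda=i\omega\ne0$.** Suppose such eigenvalues exist along a sequence $\eta\to0$. By Lemma 5, $|\mu|<R$. Lemma 4 and $B'(s_c)>0$ give $|(a,\kappa)|\ge c/\ell$. We may therefore divide $\mathcal F$ by $|(a,\kappa)|$ and pass to a subsequential limit
$$\hat{\mathcal F}=\mu\,\hat F_{oe}\hat F_{oo}\,\big[\kappa_0+a_0\big(\cos^2\tfrac\theta2\,P_e+\sin^2\tfrac\theta2\,P_o\big)\big],\qquad a_0^2+\kappa_0^2=1 .$$
By Step 1, its zeros on the line $\operatorname{Re}\mu=b$ are real. So the conjugate pair tends to $b$, and $b$ is a multiple zero of $\hat{\mathcal F}$.

If $a_0=0$, the zero at $b$ is simple. If $a_0\sin\frac\theta2\ne0$, then $\hat{\mathcal F}(b)\ne0$. The only remaining case is
$$\theta=0,\qquad a_0\neq0,\qquad \kappa_0+a_0P_e(b)=0 .$$
Here the zero is exactly double, and Step 1 shows that $\hat{\mathcal F}''(b)$ has the sign of $-a_0$. By (3.12), along the sequence $\mathcal F(b,\theta)$ vanishes or has the sign of $a_0$. Hence both zeros of $\mathcal F$ near $b$ are real, a contradiction.

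**Step 4: counting.** By Lemma 5 and Step 3, the number of zeros of a factor of (3.3) in $\operatorname{Re}\mu>b$ can change only when a zero passes through $\mu=b$.

At $s=\sigma_0/\delta$, the functions $E_{ee}$, $E_{eo}$ and $E_{oe}$ have no zeros in $\operatorname{Re}\mu\ge b$. This follows from Lemma 5, (3.5) and Step 1. So the count for $\Delta(\cdot,\pi)=E_{eo}E_{oe}$ is zero. Since $\Delta(b,\theta)\ne0$, it is zero for all $\theta\in(0,\pi]$.

Now decrease $s$. The factor $E_{oe}$ never vanishes at $b$. The factor $\Delta(\cdot,\theta)$ vanishes there only at $s_\theta$. At that point $a_0=0$, so the zero is simple in $\mu$. The factor $E_{ee}$ vanishes at $b$ only at $s_f$, and (3.10) shows that this zero is simple in $\mu$ too.

By Step 2 these zeros are also simple in $s$, so they cross transversally. The count for each such factor therefore changes from zero to one. A single zero is real by conjugation symmetry. This proves (iii). ∎

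## 4 Discussion

In the original variables, (1.2) says that a fold value of $D$ satisfies
$$\frac{D_f}{D_c}=1-3\sqrt2\,b\,\frac\varepsilon L+\frac{bA_cT_c^{1/3}}{3k^{5/6}}\Big(\frac\varepsilon L\Big)^{4/3}\log\frac1\varepsilon+O(\varepsilon^{4/3}).$$
Both corrections are negative. Theorem 3 confirms the stability claim of [12] for each fixed $D>D_c$, now for the whole spectrum. It also shows that this stability does not extend to the saddle-node when $K\ge2$.

The reason is that the two thresholds measure different things. By (3.12), symmetry breaking occurs essentially at the fold $A'(s)=0$ of the core problem. The length $T$ also depends on the mass stored in the core, which contributes the term $B'$ in (3.13). This term moves the fold of the full problem beyond $s_c$.

By the Crandall–Rabinowitz theorem [4], a branch of steady states that are not $2T$-periodic bifurcates at each $s_{\pi j/K}$. The nearly simultaneous crossing resembles that of the $K-1$ small eigenvalues of Gierer–Meinhardt spikes [8]. It is distinct from the coarsening instability at exponentially large $D$ in [11, 13].

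Several questions remain. We have not determined the direction of the bifurcating branches, or whether they cause only some of the mesas to split on a slowly growing domain. We have also not treated $\tau>0$, or steady states off the branch constructed here.

## Appendix A. Construction of the Branch

Write $p=\rho+x$ and $\varpi_r=r+e^{-|t|/2}$. The symbol $\iint$ denotes the double primitive from $0$. We regard $l$ and $T$ as complex parameters with
$$|l-\bar l|,\ |T-\bar T|\le\eta^{1/2}.\tag{A.1}$$
The equations are solved along the path
$$x=\xi+(l-\bar l)\vartheta_1(\xi)+(T-\bar T)\vartheta_2(\xi),\qquad 0\le\xi\le\bar T .$$
Here $\vartheta_1$ and $\vartheta_2$ are fixed cutoffs with disjoint supports, equal to one near $\bar l$ and $\bar T$ respectively, and zero near $0$. Weights and the core term in (2.6) are evaluated at $\xi$, and $\bar u$ is continued analytically.

This device serves only to give analytic dependence on parameters. The path is $o(1)$-close to the real interval in every $C^j$ norm. The maximum principle applies to $|\phi|$ wherever the potential has positive real part, after substituting $\phi=x_\xi^{1/2}\tilde\phi$. We also use without comment that the differential equation bounds $\eta\phi'$ by the nearby values of $\phi$ and of the right side.

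Define $w_a=w_a(0)+\iint(bu_a-1)$. We take $w_a(0)=2+\delta^2A(s)$ in the near range and $w_a(0)=h(1+\sigma)$ in the far range. For a weight $\varpi$, let
$$\|\phi\|=\sup|\phi|/\varpi,\qquad \|H\|_*=\sup|H|/(p\varpi).$$

**Lemma 6.** *Let $|V-f_u(u_a,w_a)|\le c_1p$ and $|g-u_a^2|\le c_1$, with $c_1$ small. Let $|\mu|\le R$, and let $\eta$ be small.*

*(a) On $[0,l]$ consider*
$$-\eta^2\phi''+V\phi-g\psi=H,\qquad\psi''=\mu\phi,\qquad\psi'(0)=0,$$
*with $\phi(0)$ and $\phi(l)$ given, and with either $\psi(0)=0$ (type o) or $\phi'(0)=0$ (type e). There is a unique solution, and*
$$\|\phi\|+\frac{|\psi(0)|}{\rho\,\varpi(0)}\le C\Big(\|H\|_*+\frac{|\phi(0)|}{\varpi(0)}+\frac{|\phi(l)|}{\varpi(l)}\Big).$$
*This holds for $\varpi=\varpi_r$ with $\eta^4\le r\le1$, for $\varpi=e^{x/\sqrt\eta}$, and, if $\mu=0$, for $\varpi=1/p$.*

*(b) On $[l,T]$ the corresponding estimate holds for $-\eta^2\phi''+V\phi=H$, with $\phi(l)$ given and either $\phi(T)$ given or $\phi'(T)=0$. Here $\varpi=\varpi_r$ with $0\le r\le1$.*

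*The constant $c_1$ does not depend on $R$. In the far range the constants are uniform for $s\ge1$.*

**Proof.** First take $\mu=0$ and $(V,g)=(f_u(u_a,w_a),u_a^2)$. Use the weight $1/p$, or $\varpi_re^{\nu x}$ with $0\le\nu\le\eta^{-1/2}$. Suppose the estimate fails along a sequence $\eta\to0$. Normalize its left side to one, so that the data tend to zero.

Rescale by the length $\eta/\sqrt\rho$ at the origin. We obtain a bounded solution of $-\phi''+V_0\phi=\text{const}$ on a half-line, where the constant is a nonzero multiple of $\lim\psi(0)/(\rho\varpi(0))$. The potential $V_0$ is $2U_s$ in the near range and is positive in the far range.

In either case the decaying homogeneous solution has nonzero value at $0$ and nonzero integral. This persists for $s$ near the real axis. By the argument of (2.5), the constant and $\phi$ both vanish. So $g\psi$ can be absorbed in $H$.

Now rescale by $\eta/\sqrt p$ at a point where $|\phi|/\varpi$ is maximal. This point leaves the core region. There are two possible limits.

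- A solution of $-\phi''+V_0\phi=0$ on the line, with $V_0>0$ constant. It is bounded, except possibly where the exponential part of $\varpi_r$ matters. There, in the variable $t$, we have $V_0=1$ and growth at most $e^{|t|/2}$.
- A bounded solution of $\mathcal L_0\phi=0$ on a half-line that vanishes at the endpoint.

Both limits are zero, the second because $z'>0$. This is a contradiction. The same argument proves (b), with an additional constant-coefficient half-line problem at $T$.

The estimate is stable under the stated perturbations of $V$ and $g$. Finally,
$$\iint\varpi_re^{\nu x}\le C(\nu^{-1}+\eta)\,p\,\varpi_re^{\nu x}.$$
So the coupling through $\mu$ is a small perturbation once $\nu$ is large. For fixed $\nu$ the factor $e^{\nu x}$ is harmless. Existence follows from uniqueness. ∎

**Proof of Proposition 2. Step 1: the two sides.** Let $\mathcal R=\eta^2u_a''-f(u_a,w_a)+\eta^2$. In the near range and outside the interface,
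$$|\delta(U_s-y)|\le C\delta^2/p,\qquad w_a-\bar w=\delta^2A+O(\delta^2p\ell).$$
The identity $h(u_a)-h(\bar u)=(u_a-\bar u)(1-1/(u_a\bar u))$ then gives
$$f(u_a,w_a)=\delta^2(U_s^2-y^2-A)+O(\delta^2p\ell).$$
So $\mathcal R=O(\delta^2p\ell)$ there. In the far range, $\mathcal R=O(\eta^2/p)=O(\delta p/s^2)$ there. The interface adds $O\big((|l-\bar l|+\eta)e^{-|t|/2}\big)$, and the gap adds $O(\eta^2)$.

For the weight $\varpi_\delta$, the residual and the error in $u_a(l^\pm)=1/\sqrt2$ therefore have size $O(\epsilon_*)$, where
$$\epsilon_*=|l-\bar l|+\delta\ell\ \ \text{(near)},\qquad \epsilon_*=|l-\bar l|+\delta+s^{-2}\ \ \text{(far)}.$$

Put $v_1=u-u_a$ and $w_1=w-w_a$. On $[0,l]$ these satisfy the type e problem with $\mu=b$, $v_1(0)=0$ and $H=\mathcal R+O(|v_1|^2+|v_1w_1|)$. We impose $u(l)=1/\sqrt2$. Since $\varpi_\delta\le Cp$, Lemma 6 gives a contraction in a ball
$$\|v_1\|+|w_1(0)|/(\rho\delta)\le c_0 ,$$
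provided $\eta$ is small and $M_0$ is large.

On $[l,T]$ we continue $w$ in $C^1$ and impose $u(l)=1/\sqrt2$ and $u'(T)=0$. Here $u_a^2w_1$ is a small perturbation, since $\int\varpi_\delta=O(\delta)$. So part (b) applies. We obtain a solution on each side, analytic in $(l,T)$, and also in $s$ in the near range. It satisfies
$$|v_1|\le C\epsilon_*\varpi_\delta,\qquad |w_1|\le C\epsilon_*\delta p,\qquad |w_1'|\le C\epsilon_*\delta .$$

**Step 2: matching.** Let $x_\pm=l\pm4\eta\log(1/\eta)$. Multiply (2.1) by $u'$, and use $\int_0^uf(\cdot,W_0)=\frac14u^2(u-\sqrt2)^2$. This gives
$$\tfrac12\eta^2\big(u'(l^-)^2-u'(l^+)^2\big)=-\int_{x_-}^{x_+}u^2u'(w-W_0)+\Big[\tfrac14u^2(u-\sqrt2)^2-\tfrac12\eta^2u'^2-\eta^2u\Big]_{x_-}^{x_+}.\tag{A.2}$$
Both $\eta u'(l^\pm)$ are close to $-\sqrt2/4$. So the remaining conditions, $u'(l^-)=u'(l^+)$ and $w'(T)=0$, take the form
$$\bar d\,(l-\bar l)=O(\eta\ell+\epsilon_*\delta),\qquad \sqrt2\,b\,(l-\bar l)-(T-\bar T)=O(\eta\ell+\epsilon_*\delta).$$
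The right sides are analytic and $o(\eta^{1/2})$ on the polydisc (A.1). Cauchy's estimates and contraction give a unique solution in the polydisc of half the radius. It is real for real $s$, and smooth in $s$.

The stated bounds follow. In the far range we apply Lemma 6 once more, with the weight $\varpi_1$, to get $v_1=O(\delta)$.

We record two more bounds. Apply Lemma 6 to $\mathcal Lu'=u^2w'$, treating the source and the boundary value separately. Apply the maximum principle to (2.1) in the gap. For real $s$ in the second case, we find
$$|u'|\le C(1+\eta^{-1}e^{-|t|/2}),\qquad 0<u\le C(\eta^2+e^{-|t|/2})\ \text{ on }[l,T].\tag{A.3}$$

**Step 3: the ranges join.** Let $\sigma=\delta s$ with $M_0\le s\le M_0+1$. The difference $\omega=\bar w_\sigma-\bar w_0$ satisfies $0\le\omega''\le C\omega/p$. Hence $\omega=\sigma^2(1+O(p\ell))$, and
$$\bar u_\sigma-\bar u_0=\delta\big(\sqrt{s^2+y^2}-y\big)+O(\delta^2\ell).$$
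The values of $\bar l$ and $\bar T$ differ by $O(\delta^2\ell)$. By (2.4), the near solution has norm $O(s^{-2})+o(1)$ in the far-range ball. For large $M_0$, uniqueness shows that the two solutions coincide.

**Step 4: proof of (2.7).** Let $s$ be real and in the near range. On $[0,x_-]$ we have $|u-\bar u|\le C\delta^2(1/p+\ell)$. Also $\mathcal Lu''=O(1+u'^2)$ and $u''(0)=O(1/\delta)$. Lemma 6, with the weights $1/p$ and $\varpi_{\eta^4}$, gives $|u''|\le C/p$ on this interval.

Put $\omega=w-\bar w$. Expanding the relation $h(u)-w=\eta^2(u''+1)/u^2$ about $\bar u$ shows that
$$\omega''-b\bar m\omega=O\big(x^{-1}(|u-\bar u|^2+\eta^2/x)\big).$$
The right side has $L^1(\delta,x_-)$ norm $O(\delta^2)$. Furthermore, $\omega(\delta)=\delta^2A+O(\delta^3\ell)$ and $\omega'(\delta)=O(\delta^2)$. Variation of constants at $\mu=b$ gives
$$\omega=\frac{bA\delta^2\ell}{2\sqrt k}\,\psi_o+O(\delta^2)$$
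at $x_-$, and the same for the derivative. Since $\psi_o=\bar w'/(2k)$,
$$(w,w')(x_-)=(\bar w,\bar w')(x_-+\Theta)+O(\delta^2),\qquad \Theta=\frac{bA\,\delta^2\ell}{4k^{3/2}} .$$

On $[x_-,x_+]$ it follows that $w=W_0+\bar d\,(x+\Theta-\bar l)+O(\delta^2)$, while $u=\sqrt2z+O(\delta\ell)$. The boundary terms in (A.2) are now $O(\eta^2\ell^2)$. Since $\int t\,d(z^3)=3/2$, we obtain
$$l+\Theta-\bar l=\tfrac32\eta+O(\delta^2).$$
Finally, integrate $w''=bu-1$ from $x_-$ to $T$, using $z(t)+z(-t)=1$. This gives
$$T-l=\bar d+(\sqrt2\,b-1)(l+\Theta-\bar l)+O(\delta^2).$$
The last two relations give (2.7). ∎

## Appendix B. The SLEP Reduction

We prove Lemma 4. Lemma 6 applies with $V=f_u(u,w)+\lambda$ and $g=u^2$. Put $x_1=\sqrt\delta$. Every error written as $O(\eta^{1/4})$ below is in fact at most $\eta^{1/3}$ times a power of $\ell$.

**Step 1: the response of the core.** Let $(\phi_0,a)$ be the type e solution of
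$$\mathcal L\phi_0=au^2,\qquad\phi_0(0)=1/\rho,\qquad\phi_0(l)=0,$$
and put $\kappa=\int_0^l\phi_0$. The weight $1/p$ gives $|\phi_0|\le C/p$ and $|a|\le C$.

In the near range, $(\delta^{-1}\partial_sU_s,\,A')$ solves this problem up to a residual $O(p\ell)$ and a boundary error $O(1)$ at $l$. Therefore
$$\phi_0=\delta^{-1}\partial_sU_s+O(\ell),\qquad a=A'+O(\delta\ell).\tag{B.1}$$

In the far range, $f_u\ge cp$ on $[0,2x_1]$. On $[0,x_1]$, $\phi_0$ is then exponentially close to $a$ times the solution of $\mathcal L\varphi=u^2$ with Neumann conditions on $[0,2x_1]$. This solution satisfies $0<\varphi\le C/\rho$. Hence $a\ge c$ and $\int_0^{x_1}\phi_0\ge-o(1)$.

**Step 2: bases.** On $[0,l]$ we choose two solutions of (3.1) of each parity $X$ at $0$.

- The *slow* solution has $\phi(l)=0$. It has $\phi(0)=1/\rho$ if $X=e$, and $\psi'(0)=1$ if $X=o$.
- The *fast* solution has $\phi(l)=u'(l)$ and $\phi(0)=\psi'(0)=0$.

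On $[l,T]$ we do the same for each parity $Y$ at $T$.

- The slow solution has $\phi(l)=0$. It has $\psi(T)=1$ if $Y=e$, and $\psi'(T)=-1$ if $Y=o$.
- The fast solution has $\phi(l)=u'(l)$ and $\psi(T)=\psi'(T)=0$.

These exist by Lemma 6. On the right, the coupling through $\psi$ is a small perturbation for the weights $\varpi_\delta$ and $\varpi_0$.

The fast solutions obey $|\phi|\le C\varpi_{\eta^4}/\eta$ on the left and $|\phi|\le C\varpi_0/\eta$ on the right. Hence $\psi=O(\eta)$. They also satisfy
$$(\mathcal L+\lambda)(\phi-u')=u^2(\psi-w')-\lambda u'=O(p),$$
so $\phi=u'+O(1)$.

The right slow solutions have $\phi=O(\varpi_\delta)$. Their $\psi$ is within $O(\delta)$, in $C^1$, of $1$ or of $T-x$.

**Step 3: the left slow solutions.** For $X=e$, write $\phi=\phi_0+\phi_2$ and $\psi=a+\mu\iint\phi_0+\psi_2$. Then $(\phi_2,\psi_2)$ solves the type e problem with zero boundary data and $|H|\le C\ell(x+\delta^2)$. The weight $\varpi_1$ gives $\phi_2=O(\ell)$. The weight $e^{x/\sqrt\eta}$ gives $\psi_2(0)=O(\sqrt\eta\,\ell)$. Thus
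$$\psi(x_1)=a+O(x_1\ell),\qquad \psi'(x_1)=\mu\int_0^{x_1}\phi_0+O(x_1\ell).$$

On $[x_1/2,\ l-\sqrt\eta/2]$ we have $u-\bar u=O(\delta)$, and so
$$(\mathcal L+\lambda)(\phi-\bar m\psi)=O\big(\ell(\delta/x+\eta^2/x^3)\big).$$
There $\operatorname{Re}f_u\ge cx$. The maximum principle gives
$$|\phi-\bar m\psi|\le C\ell\delta/x^2\qquad\text{on }[x_1,\ l-\sqrt\eta],$$
since the effect of the endpoints is exponentially small. The same bound holds for $\phi_0-a\bar m$. On the remaining interval up to $l$, $\phi=O(\ell)$. Therefore
$$\kappa=\int_0^{x_1}\phi_0+a\int_{x_1}^{\bar l}\bar m+O(\eta^{1/4}).\tag{B.2}$$

Solutions of (3.4) with bounded data at any point of $[x_1,\bar l)$ are $O(\ell)$ in $C^1$. Variation of constants now shows that, up to $O(\eta^{1/4})$, the pair $(\psi,\psi')(l)$ equals the data of $a\psi_1+\mu\kappa\psi_o$ at $\bar l^-$.

For $X=o$, Lemma 6 gives $\phi=O(1)$, and the same argument yields $\psi_o$.

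Equations (B.1), (B.2) and (2.3) give (3.7), with errors that can be absorbed in (3.5). The statements for the far range follow from Step 1 and (B.2).

**Step 4: the interface.** For a solution of (3.1), the quantity $J=\eta^2(\phi'u'-\phi u'')$ satisfies
$$J'=\lambda\phi u'+u^2(w'\phi-u'\psi).\tag{B.3}$$
For all our basis solutions, $J=O(\eta\ell)$ at $l\pm\sqrt\eta$. Integrate (B.3) from these points to $l$. Let
$$j_-=\int_{1/\sqrt2}^{\sqrt2}u^2\,du,\qquad j_+=\int_0^{1/\sqrt2}u^2\,du .$$
Up to $O(\eta^{1/4})$, the vectors $(\phi/u'(l),\,J,\,\psi,\,\psi')$ at $l$ are as follows.

| | slow | fast |
|---|---|---|
| left | $(0,\ j_-\psi_-,\ \psi_-,\ \psi_-')$ | $(1,\ -\bar dj_-,\ 0,\ -\mu/\sqrt2)$ |
| right | $(0,\ -j_+\psi_+,\ \psi_+,\ \psi_+')$ | $(1,\ \bar dj_+,\ 0,\ \mu/\sqrt2)$ |

Here $\psi_\pm$ and $\psi'_\pm$ are the data of the slow solutions. Up to a fixed sign, the determinant of the four vectors is
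$$\bar d\,(j_-+j_+)\big[\psi_+(\psi_-'-\gamma\mu\psi_-)-\psi_-\psi_+'\big].$$
Define $F_{XY}$ as the exact determinant divided by this sign and by $\bar d(j_-+j_+)$. Since $(\psi_+,\psi_+')$ is approximately $(1,0)$ or $(\bar d,-1)$, we obtain (3.5).

The determinant of four solutions is independent of $x$. Evaluating it at $T$ gives $E_{XY}=n_Xm_YF_{XY}$. Up to constants and powers of $\eta$, $1/n_X$ and $1/m_Y$ are the determinants of the free Cauchy data of the two bases at $0$ and at $T$. They are nonzero and polynomially bounded in $1/\eta$. Moreover $1/m_Y=O(e^{-c/\eta})$, because the right fast solution is exponentially small at $T$. This bounds $\Gamma$.

**Step 5: the derivative of $T$.** Take $\mu=b$. Let $\mathcal D(Z)$ be $F_{ee}$ with its left slow solution replaced by a solution $Z$.

The solution $Z=\partial_s(u,w)$ is even at $0$ and has $\phi(0)=\delta$. So $\mathcal D(Z)=\delta\rho F_{ee}(b)$. Differentiating the boundary conditions shows that $Z+T'(s)(u',w')$ is even at $T$. Hence $\mathcal D$ vanishes on it.

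Finally, $(u',w')$ is $w''(0)$ times the left odd slow solution, plus the left odd fast one. The two left fast solutions have the same leading entries in the table. Therefore
$$\mathcal D(u',w')=\bar w''(0)\hat F_{oe}(b)+O(\eta^{1/4})=-1+O(\eta^{1/4}).$$
This proves (3.6). ∎

## Appendix C. The Large Eigenvalues

For $\lambda=O(1)$, both components of (3.1) vary on the scale of the interface. We first exclude eigenvalues of that size.

**Lemma 7.** *If $\lambda\ne0$ and $\operatorname{Re}\lambda\ge0$, the only bounded solution on $\mathbb R$ of*
$$(\mathcal L_0+\lambda)\phi=2z^2\psi,\qquad\psi''=\lambda\phi$$
*is zero.*

**Proof.** With constant coefficients $V,g>0$, a mode $e^{i\xi t}$ requires $\xi^2(\xi^2+V+\lambda)+g\lambda=0$. This is impossible for such $\lambda$. So the solution decays exponentially as $t\to+\infty$. As $t\to-\infty$, $\phi$ decays exponentially, and $\psi'\to0$ because $\psi$ is bounded.

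We have $(\mathcal L_0+\lambda)\psi''=2\lambda z^2\psi$. Test this against $z'$, $\overline{\psi''}$ and $1-z$ in turn, using $\mathcal L_0(1-z)=(1-z)^2(1-4z)$. We obtain
$$\int z'(\psi''-2z^2\psi)\,dt=0,\qquad \operatorname{Re}\int\overline{\psi''}\,(\psi''-2z^2\psi)\,dt\le0,\qquad N_1(\psi)+\lambda N_2(\psi)=0,\tag{C.1}$$
where
$$N_1(\psi)=6\int_0^1(1-z)(1-2z)\psi'\,dz,\qquad N_2(\psi)=\int_0^1(\psi'-2z\psi)\,dz .$$
Primes still denote derivatives in $t$. From here on, norms are in $L^2(0,1;dz)$.

The function $\psi_*=\log z+\frac1{12}$ has $\psi_*''=-z'$ and satisfies the first relation in (C.1). Also $N_1(\psi_*)=1$ and $N_2(\psi_*)=\frac{11}{12}$. Write $\psi=\alpha_*\psi_*+\chi$, choosing the constant $\alpha_*$ so that $\int z'\chi''\,dt=0$. With $q=\chi'=z(1-z)\chi_z$, we then have
$$\int_0^1(1-2z)q\,dz=0,\qquad\int_0^1z^2\chi\,dz=0 .\tag{C.2}$$
After integration by parts, the inequality in (C.1) gives
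$$\mathcal Q:=\mathcal D_1+2\mathcal D_2+4\operatorname{Re}\int_0^1z\chi\bar q\,dz\le|\alpha_*|\,\Big|\int_0^1\big(4z\log z+\tfrac73z\big)q\,dz\Big|,\tag{C.3}$$
where
$$\mathcal D_1=\int_0^1z(1-z)|q_z|^2dz,\qquad \mathcal D_2=\int_0^1\frac{z|q|^2}{1-z}\,dz=\int_0^1z^3(1-z)|\chi_z|^2dz .$$

We bound $\mathcal Q$ below with two Jacobi operators. The operator $-z^{-2}\partial_zz^3(1-z)\partial_z$ has eigenvalues $n(n+3)$, $n\ge0$. So (C.2) gives $\mathcal D_2\ge4\|z\chi\|^2$.

The operator $-\partial_zz(1-z)\partial_z+z/(1-z)$ has eigenvalues $n^2+3n+1$, with ground state $\sqrt3(1-z)$. By (C.2), $\int(1-z)q\,dz=\frac12\int q\,dz$. Hence
$$\mathcal D_1+\mathcal D_2\ge5\|q\|^2-3\Big|\int_0^1q\,dz\Big|^2\ge2\|q\|^2 .$$
The cross term in $\mathcal Q$ is at most $\mathcal D_2+\|q\|^2$ in modulus. Thus $\mathcal Q\ge\|q\|^2$.

The component of $4z\log z+\frac73z$ orthogonal to $1-2z$ has squared norm $\frac{25}{27}-\frac34=\frac{19}{108}$. So (C.3) yields
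$$\|q\|^2\le\tfrac{19}{108}|\alpha_*|^2 .$$
If $\alpha_*=0$, then $\psi=0$. Otherwise normalize $\alpha_*=1$. By (C.2),
$$N_1(\chi)=3\int_0^1(1-2z)^2q\,dz,\qquad N_2(\chi)=\frac32\int_0^1q\,dz .$$
Consequently
$$|N_1(\psi)-1|^2\le\tfrac{19}{60}<\tfrac12,\qquad \big|\tfrac{12}{11}N_2(\psi)-1\big|^2\le\tfrac{57}{121}<\tfrac12 .$$
Both $N_1(\psi)$ and $N_2(\psi)$ are therefore nonzero, with arguments in $(-\pi/4,\pi/4)$. Then $\lambda=-N_1/N_2$ has negative real part, a contradiction. ∎

**Proof of Lemma 5.** Take a Floquet eigenfunction with $\operatorname{Re}\lambda\ge0$. Its components have periodic moduli.

**Step 1: a priori bounds.** The function $\chi=\psi-\phi$ satisfies $-\eta^2\chi''+u^2\chi=O(|\phi|)$. Kato's inequality, integrated over a period, gives $\int u^2|\chi|\le C\int|\phi|$. Also
$$(\lambda-\eta^2\partial_x^2)\phi=u^2\chi+O(|\phi|),$$
and the kernel of $(\lambda-\eta^2\partial_x^2)^{-1}$ has $L^1$ norm at most $\sqrt2/|\lambda|$. Hence $|\lambda|\le C$.

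For the other assertions, suppose that $\eta\to0$ and $|\mu|\to\infty$. Put $\Lambda=\eta^2\mu$, and normalize $\max|\psi|=1$. If $\max|\phi|\ge1$, then $\phi$ is nearly constant on an interval of length $c\eta$ about its maximum. A second difference of $\psi$ then gives $\max|\phi|\le C/|\Lambda|$.

**Step 2: the eigenfunction concentrates in the core.** Fix a small $x_0>0$. We claim that $\psi\to0$ uniformly on $[x_0,2T-x_0]$.

Let $M_1$ be one plus the maximum of $|\phi|$ over the interface regions $|t|\le t_0$, with $t_0$ large and fixed. The maximum principle and (A.3) give
$$|\phi|\le C(1+M_1e^{-c|t|})\ \text{ on }[x_0,l],\qquad |\phi|\le C(\eta^4+M_1e^{-|t|/2})\ \text{ on }[l,T],\tag{C.4}$$
and likewise on the mirror image. Since $|\Lambda|M_1\le C$, the function $\psi$ differs from its linear interpolant on $[l+n\eta,\,2T-l-n\eta]$ by $O(e^{-n/2}+\eta^2)$. It therefore suffices to prove the claim on $[x_0,l+n\eta]$ for each fixed $n$.

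Suppose first that $\Lambda$ has a nonzero limit. Rescaling by $\eta$ gives a bounded solution either of the problem in Lemma 7 or of its constant-coefficient version. Both vanish, which proves the claim in this case.

Suppose next that $\Lambda\to0$, and put $r=|\mu|^{-1/2}$, so that $\eta\ll r\ll1$. If $M_1\to\infty$, then $\phi/M_1$ converges at one interface to a nonzero multiple of $z'$. Test $\psi''=\mu\phi$ against a bump of width $r$ there, and use (C.4). This gives $\eta M_1\le Cr$, a bound that is trivial if $M_1$ stays bounded. It follows that $|\psi'|\le C/r$.

Now integrate (B.3) over $|x-l|\le\sqrt\eta$. The boundary terms are $O(\eta)$. The terms containing $\phi$ contribute
$$O(|\lambda|M_1+\eta M_1+\sqrt\eta)=o(1).$$
The remaining term is $\frac{2\sqrt2}3\psi(l)+o(1)$. Thus $\psi(l)\to0$.

Finally, rescale by $r$ about any point of $[x_0,l]$. Since $r\gg\eta$, we have $\phi-\bar m\psi\to0$ away from the interface. The limit is a bounded solution of $\psi''=m\,e^{i\vartheta}\psi$, with $m>0$ and $|\vartheta|\le\pi/2$. It is defined on a line, or on a half-line with a zero boundary value. So it vanishes, and the claim is proved. By the maximum principle, $\phi\to0$ as well on compact subsets of $(0,\bar l)$.

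If $s=\sigma_0/\delta$, then $f_u\ge c$ on the whole plateau, and the argument applies with $x_0=0$. This contradicts $\max|\psi|=1$ and proves the third assertion.

**Step 3: the core has no large imaginary eigenvalue.** Let $\mu=b+i\omega$. Choose a cutoff $\zeta$ equal to one on $|x|\le x_0$ and supported in $|x|\le2x_0$. Put $Q=\psi'/\mu$, so that $Q'=\phi$. Testing (3.1) against $\zeta^2u^{-2}\bar\phi$ gives
$$\int\frac{\zeta^2}{u^2}\big(\eta^2|\phi'|^2+(f_u+\lambda)|\phi|^2\big)+\mu\int\zeta^2|Q|^2=-\eta^2\int\Big(\frac{\zeta^2}{u^2}\Big)'\phi'\bar\phi-2\int\zeta\zeta'\psi\bar Q .\tag{C.5}$$

Using $L^2(dx)$ norms, define
$$X=\frac{\|\zeta\phi'\|}{\|\zeta Q\|},\qquad Z=\frac{\|\zeta\phi\|}{\|\zeta Q\|},\qquad e=\frac{\max_{\operatorname{supp}\zeta'}(|\phi|+|\psi|)}{\|\zeta Q\|}.$$
By Step 2, $|\psi|$ falls from $1$ to $o(1)$ inside $|x|\le x_0$. Hence $|\mu|\,\|\zeta Q\|\ge c$. So $e=o(|\mu|)$, and in particular $\eta^2e\le C$.

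Integration by parts gives $Z^2\le X+Ce$. On the support of $\zeta$ we have $f_u\ge-C\delta$ and $|u'|\le C$. The real and imaginary parts of (C.5) therefore yield
$$\eta^2X^2\le C(\delta Z^2+e),\qquad |\omega|\le C\big(\eta^2X(Z+e)+e\big).$$
The first inequality gives $X\le C(\delta^{-2}+\sqrt e/\eta)$. Since $\eta^2\asymp\delta^3$, the second then gives
$$|\omega|\le C(1+e)=o(|\mu|),$$
which is a contradiction. ∎
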